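# Anomalous diffusion on the infection tree of the corner growth model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joining each site of the exponential corner growth model to the neighbour that enabled its infection produces a spanning tree of the quadrant, the directed version of the Eden tree. Following simulations of Dhar and Ramaswamy, Manna and Dhar predicted in 1996 that diffusion on planar Eden trees has displacement exponent $3/8$ and spectral dimension $5/4$, in violation of the Alexander–Orbach relation. We prove both predictions for the corner growth model. We also show that the walk started from the seed visits $t^{5/8+o(1)}$ sites by time $t$, while its return probability is asymptotic to a deterministic multiple of $t^{-3/4}$. Thus the Alexander–Orbach relation does hold at the seed. The rescaled position of the walk has a deterministic limit law, which we describe through the directed landscape and whose angular part is explicit. The main geometric input is a bound on the number of long branches that is uniform up to the coordinate axes.

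## 1. Introduction

Since the work of Alexander and Orbach [AO82], diffusion on random fractals has been described by three exponents. These are the volume dimension $d_f$, the walk dimension $d_w$ and the spectral dimension $d_s$, and they are expected to satisfy $d_s=2d_f/d_w$. A rigorous theory began with Kesten [Kes86]. It now covers many graphs with good control of volume and resistance [KM08], among them the planar uniform spanning tree [BM11].

An early exception to the relation was found by Dhar and Ramaswamy [DR85], who simulated diffusion on *Eden trees*, the trees traced out by an infection spreading from a seed; see also [NH93]. These trees fill the plane, so $d_f=2$. Manna and Dhar [MD96] argued from Kardar–Parisi–Zhang (KPZ) scaling that
$$d_w=8/3,\qquad d_s=5/4,$$
whereas $2d_f/d_w=3/2$. They also observed that the relation is restored if $d_f$ is replaced by the growth exponent $5/3$ of tree-balls far from the seed. The discrepancy was revisited in [HR09]. We are not aware of a proof of these predictions for any growth model. In this paper we prove them for the directed, exactly solvable Eden model. The undirected model, whose KPZ exponents are themselves conjectural, remains open.

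Much is known about the geometry of geodesics in our model. The works [BHS22, Zha20] give sharp coalescence estimates, [BBB23] determines the tails of the depth and size of subtrees, and [BB23] bounds from below the volume that merges into a geodesic. These results concern directions bounded away from the axes. A walk started from the seed explores all directions, so we need estimates that are uniform in the direction.

We now define the model. Let $(\omega_v)_{v\in\mathbb Z^2}$ be i.i.d. $\mathrm{Exp}(1)$ variables. For $u\le v$, let $G(u,v)$ be the largest total weight of an up-right path from $u$ to $v$, endpoints included. The a.s. unique maximiser is called the geodesic. Write $\gamma_v$ for the geodesic from $0$ to $v$. The union $T$ of the $\gamma_v$ is a spanning tree of $\mathbb Z_{\ge0}^2$, the *infection tree*. The depth of $v$ in $T$ is $|v|=v_1+v_2$.

Given $T$, let $X$ be the continuous-time walk that crosses each edge of $T$ at rate one. Its generator is the graph Laplacian $\Delta$. We write $P_v,E_v$ for its law and expectation, $p_t$ for its transition kernel, and $\mathbb P,\mathbb E$ for the law and expectation of the weights.

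### 1.1. The main results

Our first result gives the exponents of the walk.

**Theorem 1.** *For almost every $T$ we have $p_t(0,0)=t^{-3/4+o(1)}$ as $t\to\infty$, and $P_0$-almost surely,*
$$\max_{s\le t}|X_s|=t^{3/8+o(1)},\qquad \#\{X_s:s\le t\}=t^{5/8+o(1)}.$$

In [DR85, MD96] the spectral dimension is defined by requiring the fraction of eigenvalues below $\lambda$ to be of order $\lambda^{d_s/2}$. Let $T_M$ be the subtree of $T$ with vertex set $[0,M]^2$. Let $N_M(\lambda)$ be the number of eigenvalues of the graph Laplacian $-\Delta_{T_M}$ in $[0,\lambda]$.

**Theorem 2.** *There exist $c,C>0$ such that for all integers $M\ge1$ and all $CM^{-8/3}\le\lambda\le1$,*
$$cM^2\lambda^{5/8}\le \mathbb E N_M(\lambda)\le CM^2\lambda^{5/8}.$$

So the density of states has dimension $5/4$, while the return probability at the seed has dimension $3/2=2d_f/d_w$. At the seed the randomness of the tree in fact averages out, and we obtain exact asymptotics.

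**Theorem 3.** *There exist a deterministic $\kappa\in(0,\infty)$ and a deterministic, absolutely continuous probability measure $\nu$ on $(0,\infty)^2$ such that, for every bounded continuous $\varphi$,*
$$t^{3/4}p_t(0,0)\to\kappa,\qquad E_0\,\varphi(t^{-3/8}X_t)\to\int\varphi\,d\nu$$
*in $\mathbb P$-probability as $t\to\infty$. Under $\nu$, the ratio $z_1/(z_1+z_2)$ has density proportional to*
$$\big[x(1-x)(\sqrt x+\sqrt{1-x})\big]^{-1/2},\qquad 0<x<1.$$

Both $\kappa$ and $\nu$ are expressed through the directed landscape in Section 7.3.

All three theorems rest on the following estimate. For $0\le a<v_1$, let $j_a(v)$ be the height at which $\gamma_v$ passes from column $a$ to column $a+1$.

**Proposition 4.** *There exist $c,C>0$ with the following property. For all integers $1\le d\le a$ and all $\rho\ge1$ there is a random set $F\subset\mathbb Z$, defined on an extended probability space, such that*
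$$\mathbb E\,\#F\le C\rho\, a\,d^{-2/3}\qquad\text{and}\qquad \mathbb P(j_a(v)\notin F)\le Ce^{-c\rho}$$
*for every $v$ with $0\le v_2\le v_1$ and $a+d\le v_1\le a+3d$.*

**Notational comments.** Constants $c,C$ may change from line to line. We write $u\succeq w$ if $w\in\gamma_u$, $u\wedge v$ for the last common ancestor, and $w^-$ for the parent of $w$. The lattice rectangle with corners $u\le v$ is $[u,v]$. Its *slope* is its number of rows divided by its number of columns. Whenever $\lambda$ and $n$ appear together, $\lambda=n^{-8/3}$.

**Organization of the paper.** Section 2 outlines the arguments and Section 3 collects tools. Section 4 proves Theorem 1 assuming Proposition 4, which is proved in Section 5. Sections 6 and 7 prove Theorems 2 and 3.

## 2. Outline of the proofs

### 2.1. The exponents

About $n^{1/3}$ branches cross from distance $n$ to distance $2n$, each with resistance of order $n$. So the resistance from the seed to distance $n$ is about $n^{2/3}$. Multiplying by the volume $n^2$ gives the time scale $n^{8/3}$ and the return probability $n^{-2}$. Far from the seed, a piece of the tree of diameter $n$ has volume only $n^{5/3}$. It supports a bounded number of eigenvalues below $n^{-8/3}$, which gives Theorem 2.

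### 2.2. Counting branches

Following Balázs, Busani and Seppäläinen [BBS20], we compare passage times along a column with stationary models. A geodesic can then cross the column only where two independent random walks both stay negative. We keep all errors relative to the slope, so that nothing degenerates near the axes.

### 2.3. Self-averaging

The inverse of the resolvent at the seed is a sum over sites $v$ of Laplace transforms of the time needed to reach the seed from $v$. These solve a linear equation with kernel $|u\wedge v|$. We show that the equation can be localised to a KPZ window around the ray through $v$. There the kernel converges to the coalescence time of landscape geodesics. Different rays are asymptotically independent, so the sum obeys a law of large numbers.

## 3. Preliminaries

### 3.1. Resolvents on a tree

Consider a finite or infinite tree of bounded degree with root $o$. In this subsection $|\cdot|$, $\succeq$, $\wedge$ and $w^-$ refer to that root. Let $\mathcal E(h)$ be the sum of $(h(u)-h(v))^2$ over the edges, and let $g_\lambda=(\lambda-\Delta)^{-1}$. With $\tau_o$ the hitting time of $o$, put
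$$f(v)=E_ve^{-\lambda\tau_o}=g_\lambda(v,o)/g_\lambda(o,o).$$
The identity $\sum_vg_\lambda(v,o)=1/\lambda$ and the Dirichlet principle give
$$\frac1{g_\lambda(o,o)}=\lambda\sum_vf(v)=\mathcal E(f)+\lambda\|f\|_2^2=\min\{\mathcal E(h)+\lambda\|h\|_2^2:h(o)=1\}.\tag{1}$$
In particular, passing to a subtree containing $o$ can only increase $g_\lambda(o,o)$.

Summing $\Delta f=\lambda f$ over the descendants of $w\ne o$ gives
$$f(w^-)-f(w)=\lambda\sum_{u\succeq w}f(u).\tag{2}$$
Summing (2) along paths from the root gives
$$1-f(v)=\lambda\sum_u|u\wedge v|f(u),\qquad \sum_{u\succeq w}f(u)\le\frac1{\lambda|w|}.\tag{3}$$
Finally, $h(v)^2\le2h(u)^2+2\operatorname{dist}(u,v)\mathcal E(h)$ for all $h$. Writing $B(v,R)$ for a ball in the tree, we deduce from (1) that
$$g_\lambda(v,v)\le2|v|+2g_\lambda(o,o),\qquad g_\lambda(v,v)\le2R+\frac2{\lambda\,\#B(v,R)}.\tag{4}$$

### 3.2. Required results from the last passage literature

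**Proposition 5** ([BBS20, Theorem 3.1]). *Let $0<\alpha<\beta<1$ and $o\in\mathbb Z^2$. There are random functions $G^\alpha,G^\beta$ on $o+\mathbb Z_{\ge0}^2$, vanishing at $o$ and with boundary values independent of $\omega$, such that*
$$G^\alpha(x)=\omega_x+\max\{G^\alpha(x-e_1),G^\alpha(x-e_2)\},\qquad x\in o+\mathbb Z_{>0}^2,$$
*and likewise for $\beta$. They have the following properties.*

1. *The increments of $G^\alpha$ are stationary under translations.*
2. *Its vertical increments $J^\alpha$ along any column are i.i.d. $\mathrm{Exp}(\alpha)$, and its horizontal increments along any row are i.i.d. $\mathrm{Exp}(1-\alpha)$. The increments along the two boundary half-lines are independent. The same statements hold for $\beta$.*
3. *On any column, the $J^\alpha$ below a given vertex are independent of the $J^\beta$ above it.*

The *$\alpha$-path* from $x$ repeatedly steps to whichever of its left and lower neighbours has the larger value of $G^\alpha$. Off the boundary it follows geodesics of $\omega$, and two $\alpha$-paths never cross. We also use the model rotated by $180^\circ$, in which these paths go up and to the right.

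For $z\in(0,\infty)^2$ define $\mu(z)=(\sqrt{z_1}+\sqrt{z_2})^2$ and
$$\sigma(z)=(z_1z_2)^{-1/6}\mu(z)^{2/3},\qquad A(z)=2(z_1z_2)^{2/3}\mu(z)^{1/3}.$$
The linear map
$$\Lambda(x,t)=tnz+xn^{2/3}\frac{A(z)}{|z|}(1,-1)$$
has Jacobian $n^{5/3}A(z)$. Put
$$\mathcal L_n(p;q)=\frac{G(\lfloor\Lambda p\rfloor,\lfloor\Lambda q\rfloor)-\nabla\mu(z)\cdot(\Lambda q-\Lambda p)}{\sigma(z)n^{1/3}}.$$

**Proposition 6** ([DV21, Theorems 1.7, 1.8 and Remark 1.10]). *Fix $z$. Along any sequence $n\to\infty$ there is a coupling in which $\mathcal L_n$ converges almost surely, locally uniformly, to the directed landscape $\mathcal L$. In this coupling, the image under $\Lambda^{-1}$ of the geodesic from $\lfloor\Lambda p\rfloor$ to $\lfloor\Lambda q\rfloor$ converges uniformly to the landscape geodesic from $p$ to $q$ whenever the latter is unique.*

We use the following properties of $\mathcal L$ from [DOV22]. It is continuous, has independent increments in time, and is invariant under shears. The geodesic between two fixed points is a.s. unique. Finally,
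$$\mathcal L(x,s;y,t)\overset d=(t-s)^{1/3}\chi-\frac{(x-y)^2}{t-s},\tag{5}$$
where $\chi$ has the GUE Tracy–Widom law, whose mean is negative.

### 3.3. Basic estimates on geodesics

Let $\zeta(s)=\sqrt s/(1+\sqrt s)$. The next lemma is the exit bound of Emrah, Janjigian and Seppäläinen [EJS23]. We repeat their argument to exhibit its uniformity in the slope.

**Lemma 7.** *Let $[u,x]$ be a rectangle in $o+\mathbb Z^2_{>0}$ with $a$ columns and $b$ rows, and let $\zeta=\zeta(b/a)$. Consider the event that the $\alpha$-path from $x$ leaves $[u,x]$ through the left side if $\alpha>\zeta$, and through the bottom side if $\alpha<\zeta$. Its probability is at most*
$$\exp\Big(-\frac{b|\alpha-\zeta|^3}{16\max(\alpha,\zeta)^3}\Big).$$

*Proof.* By stationarity we may take $o=0$ and $x=(a,b)$. Let $G^{w,z}$ be the value at $x$ when the vertical and horizontal boundary increments are independent exponentials with rates $w$ and $1-z$. We couple these monotonically in $w$ and $z$. Put $m(t)=a/(1-t)+b/t$. This function is convex, is minimal at $\zeta$, and has $m''(t)\ge2b/t^3$. Rains's identity ([Rai00], [EJS23, Proposition 2.1]) states that
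$$\mathbb E\exp\big((w-z)G^{w,z}\big)=\exp\int_z^wm.$$

Suppose $\alpha>\zeta$, and set $\eta=(\alpha-\zeta)/2$ and $w=\alpha-\eta$. Lowering the vertical rate from $\alpha$ to $w$ makes a left exit more likely. On a left exit the optimal path uses no horizontal boundary weight, so $G^{w,\alpha}\le G^{w,\zeta}$. By Cauchy–Schwarz, the probability is therefore at most
$$\mathbb E\,e^{\frac\eta2(G^{w,\zeta}-G^{w,\alpha})}\le\exp\Big(-\frac12\int_\zeta^w\big(m(t+\eta)-m(t)\big)dt\Big)\le\exp\Big(-\frac{b\eta^3}{2\alpha^3}\Big).$$
If $\alpha<\zeta$, set $\eta=(\zeta-\alpha)/2$ and $z=\alpha+\eta$, and argue in the same way with $G^{\alpha,z}\le G^{\zeta,z}$. ∎

Note that $d\log\zeta/d\log s=1/(2+2\sqrt s)$. Suppose $\alpha=\zeta(s)$, and that $s$ and $b/a$ are at most $S$ and differ by a factor at least $1+\varepsilon$, where $\varepsilon\le1$. Then the bound in Lemma 7 is at most $e^{-c\varepsilon^3b}$, with $c$ depending only on $S$.

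We also need the standard crossing inequalities. For $u\le x-e_2$, write $D=G(u,x)-G(u,x-e_2)$ and $J^\alpha_x=G^\alpha(x)-G^\alpha(x-e_2)$. Then
$$\begin{aligned}D\le J_x^\alpha&\quad\text{if the $\alpha$-path from $x-e_2$ leaves $[u,x-e_2]$ on the left,}\\ D\ge J_x^\alpha&\quad\text{if the $\alpha$-path from $x$ leaves $[u,x]$ at the bottom.}\end{aligned}\tag{6}$$
Indeed, the $\alpha$-path then meets the geodesic from $u$ to the other endpoint at some vertex $y$. The quantity $G(y,x)-G(y,x-e_2)$ lies between $D$ and $J^\alpha_x$ in the stated order.

**Lemma 8.** *Fix $S\ge1$. Let $0\le a<v_1$, $0<s\le S$ and $0<\varepsilon\le1$. With constants depending only on $S$,*
$$\begin{aligned}\mathbb P\big(j_a(v)\ge(1+\varepsilon)sa\big)&\le Ce^{-c\varepsilon^3sa}\quad\text{if }v_2\le sv_1,\\ \mathbb P\big(j_a(v)\le(1-\varepsilon)sa\big)&\le Ce^{-c\varepsilon^3sa}\quad\text{if }v_2\ge sv_1.\end{aligned}$$
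*Moreover $v_2-j_a(v)\overset d=j_{v_1-1-a}(v)$. If $1/S\le v_2/v_1\le S$, then*
$$\mathbb E|j_a(v)-av_2/v_1|\le C(v_1-a)^{2/3}.\tag{7}$$

*Proof.* We may assume that $\varepsilon\le1/2$ and that $\varepsilon^3sa$ is large, so that rounding errors are negligible. By planarity, $j_a(v)$ is nondecreasing in $v_2$. For the first bound we may thus take $v_2=\lfloor sv_1\rfloor$.

Let $\pi$ be the $\alpha$-path from $0$ in the rotated model, with $\alpha=\zeta((1+\varepsilon/2)s)$. Let $y=(a,\lceil(1+\varepsilon)sa\rceil-1)$. By Lemma 7, except with probability $Ce^{-c\varepsilon^3sa}$, the path $\pi$ leaves $[0,v]$ at the top and leaves $[0,y]$ on the right. The first fact forces $\gamma_v$ to lie weakly below $\pi$, and the second then gives $j_a(v)\le y_2$. The second bound is proved in the same way with $\alpha=\zeta((1-\varepsilon/2)s)$.

The identity in law follows by rotating $[0,v]$. For (7), put $s=v_2/v_1$ and $a'=v_1-1-a$. Then $\mathbb P(|j_{a'}(v)-sa'|\ge t)\le Ce^{-ct^3/a'^2}$ for $t\le sa'$. For $t>sa'$ the probability is at most $Ce^{-ct}$. To see this, use the monotonicity of $j_a(v)$ in $a$ and apply the first bound at the column $\lfloor(sa'+t)/2s\rfloor$. Now integrate in $t$. ∎

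## 4. The exponents of the walk

In this section and in Section 7, $f_\lambda(v)=E_ve^{-\lambda\tau_0}$ and $n$ is large. Fix $Q=[\delta,1/\delta]^2$ with $0<\delta<1$. Let $m_n(w)$ be the proportion, in Lebesgue measure, of points $z\in Q$ with $\lfloor nz\rfloor\succeq w$. Set
$$R_n(k)=\sum_{1\le|w|\le k}m_n(w)^2.$$

**Lemma 9.** *We have $\mathbb ER_n(k)\le C_\delta\min(k,n)^{2/3}$ for $1\le k\le\infty$.*

*Proof.* The quantity $R_n(k)$ is the average of $\min(k,|u\wedge v|)$ over $u=\lfloor nz\rfloor$ and $v=\lfloor nz'\rfloor$ with $z,z'\in Q$. If the first coordinate of $u\wedge v$ exceeds $a$, then $j_a(u)=j_a(v)$. By Lemma 8 this has probability at most $C\exp(-ca|u_2/u_1-v_2/v_1|^3)$. The average of this bound over $z,z'$ is at most $C(1+a)^{-1/3}$ for $a\le n/\delta$. Sum over $a<\min(k,n/\delta)$, and treat the second coordinate symmetrically. ∎

**Lemma 10.** *For $L\ge1$ we have $\mathbb E\sum_{|v|\ge Ln}f_\lambda(v)\le CL^{-2/15}n^2$.*

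*Proof.* By symmetry it suffices to consider $v_2\le v_1$. Such vertices with $|v|\ge Ln$ are covered by the sets $S_a=\{v:v_2\le v_1,\ 2a\le v_1<4a\}$, where $a\ge Ln/8$ is a power of two.

Apply Proposition 4 with $d=a$ and $\rho=1+(a/n)^{8/15}$. If $j_a(v)\notin F$, we bound $f_\lambda(v)$ by $1$. The remaining $v$ descend from at most $\#F$ vertices of depth at least $a$, to which we apply the inequality in (3). This gives
$$\mathbb E\sum_{v\in S_a}f_\lambda(v)\le Ca^2e^{-c\rho}+\frac{C\rho a^{1/3}}{\lambda a}\le Cn^2(n/a)^{2/15}.$$
Summing over $a$ completes the proof. ∎

*Proof of Theorem 1.* **The resolvent.** Average the identity $1=f_\lambda(v)+(1-f_\lambda(v))$ over $v=\lfloor nz\rfloor$, $z\in Q$, and telescope the second term along $\gamma_v$. By Cauchy–Schwarz,
$$1\le Cn^{-1}\|f_\lambda\|_2+R_n(\infty)^{1/2}\mathcal E(f_\lambda)^{1/2}.$$
With (1), this yields $g_\lambda(0,0)\le R_n(\infty)+Cn^{2/3}$. Lemmas 9 and 10, together with (1), now give
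$$\mathbb E\,g_\lambda(0,0)\le C\lambda^{-1/4},\qquad\mathbb E\,[1/g_\lambda(0,0)]\le C\lambda^{1/4}.\tag{8}$$
By Markov's inequality, Borel–Cantelli along dyadic $\lambda$, and monotonicity, $g_\lambda(0,0)=\lambda^{-1/4+o(1)}$ almost surely. In particular $T$ is recurrent.

**The return probability.** Let $\ell(t)=\int_0^tp_s(0,0)\,ds\le e\,g_{1/t}(0,0)$. Since $p_s(0,0)$ decreases in $s$,
$$tp_t(0,0)\le\ell(t),\qquad g_\lambda(0,0)\le\ell(t)+p_t(0,0)/\lambda.$$
Taking $\lambda=t^{-1-\varepsilon}$ with $\varepsilon>0$ arbitrary gives $p_t(0,0)=t^{-3/4+o(1)}$.

The remaining quantities are monotone in $t$. It therefore suffices to find bounds that are summable over dyadic $t$.

**The displacement.** Cauchy–Schwarz gives $P_0(|X_t|\le R)\le(R+1)p_{2t}(0,0)^{1/2}$. Taking $R=t^{3/8-\varepsilon}$ proves the lower bound.

For $w\ne0$, the function $h(v)=|v\wedge w|/|w|$ is harmonic off $\{0,w\}$ and has $\Delta h(0)=1/|w|$. Optional stopping gives
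$$P_0(\tau_w\le t)\le\ell(t)/|w|.\tag{9}$$
Let $A_a$ consist of the vertices $(a,j_a(v))$ with $v_1=2a$ and $v_2\le2a$, together with the analogous vertices in row $a$. Proposition 4, with $d=a$ and $\rho$ a large multiple of $\log a$, gives $\mathbb E\#A_a\le Ca^{1/3}\log a$. Hence a.s. $\#A_a\le a^{1/3+o(1)}$ along dyadic $a$.

The walk must hit $A_a$ before leaving $[0,2a)^2$. By (9), it does so by time $t$ with probability at most $t^{1/4+o(1)}a^{-2/3+o(1)}$. Taking $a$ of order $t^{3/8+\varepsilon}$ proves the upper bound.

**The range.** Let $R=t^{3/8+\varepsilon}$, so that eventually the walk stays in $\{|v|\le R\}$ up to time $t$. By (9), the expected number of visited sites in this set is at most $1+2R\ell(t)$. This gives the upper bound.

For the lower bound, let $L_t(v)$ be the time spent at $v$ up to time $t$. By the Markov property and (4),
$$E_0\sum_{|v|\le R}L_t(v)^2\le2e\,t\max_{|v|\le R}g_{1/t}(v,v)\le Ct\big(R+g_{1/t}(0,0)\big).$$
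Since $t^2\le\#\{X_s:s\le t\}\sum_vL_t(v)^2$, the range is eventually at least $t^{5/8-2\varepsilon}$. ∎

## 5. Counting branches: the proof of Proposition 4

We first treat targets whose geodesics are expected to cross column $a$ in a single KPZ window.

**Lemma 11.** *There exist $c,C,C_0>0$ such that the following holds. Let $1\le d\le a$, $0<y\le a$ and $\rho\ge1$, and suppose that $h:=yd/a\ge C_0\rho$. Let*
$$\mathcal B=\{v:a+d\le v_1\le a+3d,\ \ y\le av_2/v_1\le y+h^{2/3}\}.$$
*Then there is a random set $F$ with $\mathbb E\#F\le C\rho$ such that, for each $b$,*
$$\mathbb P\big(j_a(v)\in F\text{ for all }v\in\mathcal B\text{ with }v_1=b\big)\ge1-Ce^{-c\rho}.$$

*Proof.* We may assume that $\rho$ exceeds a large constant, since otherwise $F=\emptyset$ works. Put $s=y/a\le1$ and $\varepsilon=(\rho/h)^{1/3}$. Then $\varepsilon^3h=\rho$ and $h=sd\le y$. Also, $\varepsilon$ is small, and both $1$ and $h^{2/3}$ are small multiples of $\varepsilon h$. Every $v\in\mathcal B$ has $s\le v_2/v_1\le s(1+\varepsilon/100)$. Fix the column $b$.

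**Step 1: the location of the crossing.** Apply Lemma 8 to $v_2-j_a(v)\overset d=j_{v_1-1-a}(v)$ with relative error $\varepsilon/8$. Except with probability $Ce^{-c\rho}$,
$$|j_a(v)-y|\le\varepsilon h.\tag{10}$$
By monotonicity it suffices to check this for the highest and lowest $v\in\mathcal B$ in column $b$. So (10) holds for all of them simultaneously.

**Step 2: comparison of increments.** Let $I=\{j\in\mathbb Z:|j-y|\le2\varepsilon h\}$. For $j\in I$ and $v\in\mathcal B$, both rectangles $[0,(a,j)]$ and $[(a+1,j),v]$ have at least $h/2$ rows and slope in $[(1-3\varepsilon)s,(1+3\varepsilon)s]$. For the first rectangle this follows from $h\le y\le a$. For the second, the slope is
$$\frac{v_2}{v_1}+\frac{av_2/v_1-j+1}{v_1-a},$$
and the last fraction has modulus at most $(2\varepsilon h+h^{2/3}+1)/d$.

Set $\alpha=\zeta((1-4\varepsilon)s)$ and $\beta=\zeta((1+4\varepsilon)s)$. Apply Proposition 5 to the columns up to $a$, with base point $(-1,-1)$. Apply its rotated version, with independent boundary data, to the columns from $a+1$ onwards, with a base point above and to the right of $\mathcal B$.

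Let $J_l^\alpha,J_l^\beta$ be the resulting positive increments between heights $l-1$ and $l$ in column $a$. Let $\hat J_l^\alpha,\hat J_l^\beta$ be those in column $a+1$. The hatted and unhatted families are independent.

By Lemma 7 and (6), except with probability $Ce^{-c\rho}$,
$$\begin{aligned}J_l^\beta&\le G(0,(a,l))-G(0,(a,l-1))\le J_l^\alpha,\\ \hat J_l^\beta&\le G((a+1,l-1),v)-G((a+1,l),v)\le\hat J_l^\alpha\end{aligned}\tag{11}$$
whenever $l-1,l\in I$ and $v\in\mathcal B$ lies in column $b$. Here we only need Lemma 7 for the extreme values of $l$ and $v$, because paths with the same parameter do not cross.

**Step 3: the set $F$.** Let $F$ consist of the integers $j$ with $|j-y|\le\varepsilon h$ such that, for all $1\le k\le\varepsilon h$,
$$\sum_{l=j+1}^{j+k}(J_l^\beta-\hat J_l^\alpha)\le0\qquad\text{and}\qquad\sum_{l=j-k+1}^{j}(\hat J_l^\beta-J_l^\alpha)\le0.$$
This set does not depend on $b$. The height $j_a(v)$ maximises $G(0,(a,j))+G((a+1,j),v)$. So (10) and (11) imply $j_a(v)\in F$.

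By part 3 of Proposition 5 and its rotated version, the two sums are independent random walks. The steps of each are differences $\xi-\xi'$ of independent variables $\xi\sim\mathrm{Exp}(\beta)$ and $\xi'\sim\mathrm{Exp}(\alpha)$.

Let $S$ be such a walk and let $\tau$ be the first time it is positive. Let $\widetilde{\mathbb P}$ be the law with the two rates exchanged. The likelihood ratio of $\mathbb P$ to $\widetilde{\mathbb P}$ at time $\tau$ is $e^{-(\beta-\alpha)S_\tau}$. Under $\widetilde{\mathbb P}$, the overshoot $S_\tau$ is $\mathrm{Exp}(\alpha)$ and independent of $\tau$. Hence $\mathbb P(\tau\le k)=(\alpha/\beta)\widetilde{\mathbb P}(\tau\le k)$.

Under $\widetilde{\mathbb P}$ the walk dominates a symmetric walk with continuous steps. Sparre Andersen's theorem therefore gives $\widetilde{\mathbb P}(\tau>k)\le k^{-1/2}$. With $k=\lfloor\varepsilon h\rfloor$ we get
$$\mathbb P(\tau>k)\le1-\alpha/\beta+k^{-1/2}\le C\varepsilon.$$
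Thus $\mathbb E\#F\le(2\varepsilon h+1)(C\varepsilon)^2\le C\rho$. ∎

*Proof of Proposition 4.* Put $y_0=C_0\rho a/d$ and $y_{i+1}=y_i+(y_id/a)^{2/3}$. We may assume $C_0\ge1$, so that $y_{i+1}\le2y_i$. The number of $i$ with $y_i\le a$ is then at most
$$2\int_0^{2a}(yd/a)^{-2/3}\,dy\le Cad^{-2/3}.$$
Let $F$ be the union of $[0,4y_0]\cap\mathbb Z$ with the sets given by Lemma 11 for these $y_i$. Then $\mathbb E\#F\le C\rho ad^{-2/3}$.

If $av_2/v_1<y_0$, then $j_a(v)\le v_2\le4y_0$. Every other $v$ in the statement belongs to one of the blocks $\mathcal B$, and Lemma 11 applies. ∎

## 6. The density of states

Write $g_\lambda^M$ for the resolvent on $T_M$. We estimate its trace from both sides.

**Lemma 12.** *For $1\le n\le M$ we have $\mathbb E\operatorname{Tr}g_\lambda^M\le CM^2n$.*

*Proof.* Let $d\in[n,M]$ be an integer, and set $V=1/(\lambda d)\le d^{5/3}$. Call $v$ *thin* if its ball $B(v,10d)$ in $T_M$ has fewer than $V$ vertices. By (4), $g_\lambda^M(v,v)\le22d$ unless $v$ is thin.

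By symmetry we count only thin vertices with $v_2\le v_1$. If $v_1<2d$, the ball contains $[0,d]^2$, so $v$ is not thin. Otherwise let $a\ge d$ be the multiple of $d$ with $d\le v_1-a<2d$. Let $F_a$ be given by Proposition 4 with $\rho=(d/n)^{8/15}$.

Call $v$ *good* if $j_a(v)\in F_a$ and $v_2-j_a(v)\le3d$. Lemma 8, with $s=1$, shows that the second condition fails with probability at most $Ce^{-cd}$.

Good vertices with the same pair $(a,j_a(v))$ are within distance $10d$ of one another. Hence each such pair accounts for at most $V$ good thin vertices. The expected number of thin vertices is therefore at most
$$CM^2(e^{-c\rho}+e^{-cd})+V\cdot\frac Md\cdot C\rho Md^{-2/3}\le CM^2(n/d)^{32/15}.$$
Also, (4) with $R=4M$ gives $g_\lambda^M(v,v)\le10M$. Summing the tail bounds over $d$ proves the lemma. ∎

**Lemma 13.** *There is $n_0$ such that $\mathbb E\operatorname{Tr}g_\lambda^M\ge cM^2n$ for $n_0\le n\le M/8$.*

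*Proof.* Since $g_\lambda^M(v,v)\ge g_\lambda(v,v)$, it suffices to show that $\mathbb P(g_\lambda(v,v)\ge cn)\ge1/2$ for $v\in[M/2,M]\times[M/8,M/4]$. Put
$$d=\lceil n\rceil,\quad s=v_2/v_1,\quad a_0=v_1-d,\quad a=v_1+d,\quad b=v_1+2d,$$
and let $u^\pm=(b,\lfloor sb\pm Hd^{2/3}\rfloor)$. We first choose $H$ large and then $n_0$ large. Note that $a_0/b\ge1/4$.

With probability at least $1/2$, the following three statements hold.

1. We have $j_{a_0}(u^-)<j_{a_0}(v)<j_{a_0}(u^+)$.
2. The set $U$ of vertices in columns $a_0+1,\dots,b$ lying strictly between $\gamma_{u^-}$ and $\gamma_{u^+}$ has size at most $C_Hd^{5/3}$.
3. As $u$ ranges over the segment $[u^-,u^+]$, the height $j_a(u)$ takes at most $C_H$ values.

The first two follow from (7) and Markov's inequality. For the third, cover the segment by at most $CH$ blocks and apply Lemma 11 with a large constant $\rho$.

Let $w=(a_0+1,j_{a_0}(v))\in\gamma_v$. By statement 1, $w$ lies on neither $\gamma_{u^-}$ nor $\gamma_{u^+}$. So its descendants up to column $b$ lie in $U$. Its descendants beyond column $b$ descend from $[u^-,u^+]$, and hence from one of at most $C_H$ vertices in column $a$.

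Now root the tree at $v$. Each vertex outside $U$ lies in the subtree hanging from $w^-$, or in the subtree hanging from one of these $C_H$ vertices. All these vertices are at distance at least $d$ from $v$. By (1) and (3) with root $v$,
$$1/g_\lambda(v,v)\le\lambda\,\#U+(C_H+1)/d\le C/n.\qquad∎$$

*Proof of Theorem 2.* We have $N_M(\lambda)\le2\lambda\operatorname{Tr}g_\lambda^M$. So Lemma 12 gives $\mathbb EN_M(\lambda)\le CM^2\lambda^{5/8}$ for $M^{-8/3}\le\lambda\le1$. This bound is trivial for $\lambda>1$.

For the lower bound, let $K\ge1$. Then
$$\operatorname{Tr}g_\lambda^M=\int_0^\infty\frac{N_M(x)}{(\lambda+x)^2}\,dx\le\frac{N_M(K\lambda)}\lambda+\int_{K\lambda}^\infty\frac{N_M(x)}{x^2}\,dx.$$
The last integral has expectation at most $CK^{-3/8}M^2n$. For a large constant $K$, Lemma 13 thus gives $\mathbb EN_M(K\lambda)\ge cM^2\lambda^{5/8}$ whenever $n_0\le n\le M/8$. Monotonicity of $N_M$ extends this to the stated range. ∎

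## 7. Self-averaging and the limit law

### 7.1. Convergence of coalescence times

Fix $z\in(0,\infty)^2$ and use the coordinates given by $\Lambda$. In these coordinates a vertex $u$ has time $|u|/(n|z|)$. For $p$ at a positive time, let $\Gamma_p$ be the rightmost landscape geodesic from $(0,0)$ to $p$. Let $K(p,q)$ be the length of time for which $\Gamma_p$ and $\Gamma_q$ agree. Put
$$K_n(p,q)=\frac{|\lfloor\Lambda p\rfloor\wedge\lfloor\Lambda q\rfloor|}{n|z|},$$
with $K_n=0$ if either vertex is outside the quadrant.

Proposition 6 does not by itself exclude two discrete geodesics that converge to the same curve without merging. To exclude this, we condition on one geodesic and use the FKG inequality off it, a technique of [BSS14] and [BB23, Section 5]. See [BGH22] for related results in Brownian last passage percolation.

**Lemma 14.** *For fixed $p,q$, in the coupling of Proposition 6, $K_n(p,q)\to K(p,q)$ in probability.*

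*Proof.* Almost surely $\Gamma_p$ and $\Gamma_q$ are unique, so they agree on an initial interval and are disjoint afterwards. Uniform convergence of geodesics gives $\limsup K_n\le K$.

For the reverse bound, fix $0<s<s'$ smaller than the time of $p$, and any sequence $\varepsilon_n\to0$. Write $\gamma_n=\gamma_{\lfloor\Lambda p\rfloor}$. Let $E_n$ be the event that some geodesic from time $s$ to time $s'$ is disjoint from $\gamma_n$ and stays within rescaled distance $\varepsilon_n$ of it. It suffices to show that $\mathbb P(E_n)\to0$. Indeed, this implies $\mathbb P(K_n<s,\ K>s')\to0$ for all such $s,s'$.

For each path $\gamma$, the event $\{\gamma_n=\gamma\}$ is decreasing in the weights off $\gamma$. By the FKG inequality, these weights are conditionally dominated by i.i.d. $\mathrm{Exp}(1)$ weights. By Strassen's theorem, there is thus an i.i.d. $\mathrm{Exp}(1)$ field $\tilde\omega$ that is independent of $\gamma_n$ and satisfies $\tilde\omega\ge\omega$ off $\gamma_n$. Let $\tilde{\mathcal L}_n$ be its rescaled passage times.

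Suppose that $\mathbb P(E_n)\ge\delta>0$ along a subsequence. Take a further subsequence along which $(\mathcal L_n,\gamma_n,\tilde{\mathcal L}_n,1_{E_n})$ converges in law. The limit $\tilde{\mathcal L}$ is a directed landscape independent of $\Gamma_p$.

Fix $J$, and let $t_i=s+i(s'-s)/J$ and $p_i=(\Gamma_p(t_i),t_i)$. On $E_n$, the weight of the second geodesic is at most the sum of the $\tilde\omega$-passage times between its positions at the times $t_i$. Passing to the limit,
$$\mathbb P\Big(\mathcal L(p_0;p_J)\le\sum_{i=1}^J\tilde{\mathcal L}(p_{i-1};p_i)\Big)\ge\delta.$$
By (5), given $\Gamma_p$, the sum is dominated by $((s'-s)/J)^{1/3}\sum_{i\le J}\chi_i$, where the $\chi_i$ are i.i.d. with negative mean. This tends to $-\infty$ in probability as $J\to\infty$. But $\mathcal L(p_0;p_J)$ is finite and does not depend on $J$, which is a contradiction. ∎

### 7.2. Localisation of the hitting time

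For $H,L\ge2$ let $D=[-2H,2H]\times(0,L]$. Let $\psi(u)\in[0,1]$ be the area of $(u+[0,1)^2)\cap\Lambda(D)$. Define
$$f^D(v)=E_v\exp\Big(-\lambda\int_0^{\tau_0}\psi(X_s)\,ds\Big)\ge f_\lambda(v).$$
This function depends on $z$ and $n$ through $\Lambda$.

Since $T$ is recurrent, the Green function of the walk killed at $0$ is $|u\wedge v|$. The Markov property therefore gives
$$1-f^D(v)=\lambda\sum_u|u\wedge v|\,\psi(u)f^D(u).\tag{12}$$
Put $\Theta(z)=|z|A(z)$, which is homogeneous of degree $8/3$. Regarding $K$ as an integral operator on $L^2(D)$, define
$$U_D(\theta)=1-\theta\big\langle K((0,1),\cdot),\,(1+\theta K)^{-1}\mathbf 1\big\rangle_{L^2(D)}.$$

**Lemma 15.** *In the coupling of Proposition 6, $f^D(\lfloor nz\rfloor)\to U_D(\Theta(z))$ in probability. For non-collinear $z$ and $z'$, the two corresponding variables are asymptotically independent.*

*Proof.* Change variables by $\Lambda$ in (12). Since $\lambda\cdot n|z|\cdot n^{5/3}A(z)=\Theta(z)$, we find that $f^D(\lfloor nz\rfloor)$ is given by the formula for $U_D(\Theta(z))$ with $K_n$ in place of $K$.

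The kernels are uniformly bounded. By Lemma 14 and Fubini's theorem, $K_n\to K$ in $L^2(D^2)$ and $K_n((0,1),\cdot)\to K((0,1),\cdot)$ in $L^2(D)$, both in probability. The kernel $|u\wedge v|=\sum_{w\ne0}1_{u\succeq w}1_{v\succeq w}$ is positive semidefinite, and hence so are $K_n$ and $K$. Thus the inverses have norm at most one, and the resolvent identity proves the convergence.

For the second claim, choose disjoint open cones around $z$ and $z'$. By Proposition 6, for fixed $p,q$ at positive times, the geodesic defining $\mathcal L_n(p;q)$ stays in the relevant cone with probability tending to one. So in any joint subsequential limit the two landscapes are independent at positive times. By continuity they are independent at nonnegative times. The two limiting variables are functions of these respective restrictions. ∎

Since $f^D$ decreases with $D$, so does $U_D\in[0,1]$. We may therefore define
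$$\Phi(\theta)=\lim_{H,L\to\infty}\mathbb E\,U_D(\theta).$$

**Lemma 16.** *For $Q=[\delta,1/\delta]^2$,*
$$\lim_{L\to\infty}\limsup_{H\to\infty}\limsup_{n\to\infty}\mathbb E\int_Q\big(f^D(\lfloor nz\rfloor)-f_\lambda(\lfloor nz\rfloor)\big)\,dz=0.$$

*Proof.* Write $f=f_\lambda$ and $v=\lfloor nz\rfloor$. Let $k=\lfloor\varepsilon n\rfloor$ with $0<\varepsilon<\delta$. Subtracting (12) from the identity in (3) and using $f^D\ge f$ gives
$$f^D(v)-f(v)\le\lambda\sum_u|u\wedge v|(1-\psi(u))f(u).$$
Let $\mathcal G_z$ be the event that $\psi(u)=1$ for every $u$ with $|u\wedge v|\ge k$ and $|u|\le L|z|n-4$.

We claim that $\limsup_n\mathbb P(\mathcal G_z^c)\to0$ as $H\to\infty$. By shear invariance, $\Gamma_{(\pm H,L)}$ has the law of $t\mapsto\pm Ht/L+\Gamma_{(0,L)}(t)$. So with probability tending to one, these two geodesics stay in $\{|x|<3H/2\}$ and lie strictly on opposite sides of $\Gamma_{(0,1)}$ at time $\varepsilon/|z|$. By Proposition 6 the same holds for the discrete geodesics. Planarity then traps between them all descendants of the depth-$k$ ancestor of $v$, which proves the claim.

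On $\mathcal G_z^c$ we bound $f^D(v)-f(v)$ by $1$. On $\mathcal G_z$ it is at most
$$\lambda\sum_u\min(k,|u\wedge v|)f(u)+\lambda\sum_{|u|\ge\delta Ln}(|u\wedge v|-k)^+f(u).\tag{13}$$

By (2), the average over $z\in Q$ of the first term in (13) is
$$\sum_{1\le|w|\le k}m_n(w)\big(f(w^-)-f(w)\big)\le R_n(k)^{1/2}\mathcal E(f)^{1/2}.$$
By Lemma 9, (1) and (8), its expectation is at most $C\varepsilon^{1/3}$.

For the second term, let $Y(w)$ be the sum of $\lambda f(u)$ over $u\succeq w$ with $|u|\ge\delta Ln$. The average of this term is $\sum m_n(w)Y(w)$, summed over $k<|w|\le2n/\delta$. For such $w$, (3) gives $Y(w)\le1/k$. Moreover, the sum of $Y(w)$ over any one depth is at most $Y(0)$.

Hence $\sum Y(w)^2\le CY(0)/\varepsilon$. By Lemma 10, $\mathbb EY(0)\le CL^{-2/15}n^{-2/3}$ for large $L$. Cauchy–Schwarz and Lemma 9 now bound the expectation of the second term by $C\varepsilon^{-1/2}L^{-1/15}$.

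The constants depend only on $\delta$. Taking $\varepsilon=L^{-1/15}$ completes the proof. ∎

### 7.3. Proof of Theorem 3

**Proposition 17.** *The integral $Z=\int_{(0,\infty)^2}\Phi(\Theta(z))\,dz$ lies in $(0,\infty)$. For every bounded continuous $\varphi$,*
$$n^{-2}\sum_v\varphi(v/n)f_\lambda(v)\to\int_{(0,\infty)^2}\varphi(z)\Phi(\Theta(z))\,dz\qquad\text{in }L^1(\mathbb P).$$

*Proof.* The left side equals $\int\varphi(\lfloor nz\rfloor/n)f_\lambda(\lfloor nz\rfloor)\,dz$. Restrict this integral to $Q$ and replace $f_\lambda$ by $f^D$. By Lemma 15 and bounded convergence, the variance of the result tends to zero, and its mean tends to $\int_Q\varphi(z)\,\mathbb EU_D(\Theta(z))\,dz$. Lemma 16 then gives the claimed convergence for the integral over $Q$.

The region outside $Q$ contributes little as $\delta\to0$, uniformly in large $n$. Indeed, Lemma 10 controls the part where $|z|\ge\delta^{-1/4}$. The remaining part has area $O(\delta^{3/4})$, and $f_\lambda\le1$ there.

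Finally, take $\varphi=1$. By (1), (8) and Jensen's inequality, the expectation of the left side is bounded above and below by positive constants. Hence $0<Z<\infty$. ∎

*Proof of Theorem 3.* Put $n=t^{3/8}$ and $u_t^\varphi(s)=E_0\,\varphi(X_{st}/n)$. Apply Proposition 17 with $\eta/t$ in place of $\lambda$, and use (1). For each $\eta>0$ we obtain, in probability,
$$\int_0^\infty e^{-\eta s}\,t^{3/4}p_{st}(0,0)\,ds=t^{-1/4}g_{\eta/t}(0,0)\to\frac{\eta^{-1/4}}Z,\tag{14}$$
$$\int_0^\infty\eta e^{-\eta s}u_t^\varphi(s)\,ds=\frac{\sum_v\varphi(v/n)f_{\eta/t}(v)}{\sum_vf_{\eta/t}(v)}\to\frac1Z\int\varphi(\eta^{-3/8}z)\Phi(\Theta(z))\,dz.\tag{15}$$
Any sequence $t\to\infty$ has a subsequence along which these limits hold almost surely, for all rational $\eta$ and all $\varphi$ in a countable dense subset of $C_c(\mathbb R^2)$. It suffices to work along such a subsequence.

The function $s\mapsto p_{st}(0,0)$ is monotone. So (14) and the continuity theorem for Laplace transforms give
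$$t^{3/4}p_{st}(0,0)\to\kappa s^{-3/4},\qquad\kappa=\frac1{Z\,\Gamma(1/4)}.$$

The spectral theorem gives $\|\Delta p_r(0,\cdot)\|_2\le r^{-1}p_r(0,0)^{1/2}$. Hence, for $\varphi\in C_c$,
$$\Big|\frac d{ds}u_t^\varphi(s)\Big|\le\frac{C_\varphi}s\big(t^{3/4}p_{st}(0,0)\big)^{1/2}.$$
The functions $u_t^\varphi$ are thus bounded and locally equicontinuous on $(0,\infty)$. By (15) and uniqueness of Laplace transforms, they converge to a deterministic function $u^\varphi$ that does not depend on the subsequence.

The functional $\varphi\mapsto u^\varphi(1)$ defines a measure $\nu$ of mass at most one. By rescaling, $u^\varphi(s)=\int\varphi(s^{3/8}z)\,\nu(dz)$. So (15) with $\eta=1$ reads
$$\int_0^\infty e^{-s}\int\varphi(s^{3/8}z)\,\nu(dz)\,ds=\frac1Z\int\varphi(z)\Phi(\Theta(z))\,dz.\tag{16}$$
In particular $\nu$ is a probability measure on $(0,\infty)^2$, and the convergence extends to all bounded continuous $\varphi$. Cauchy–Schwarz gives $|u_t^\varphi(1)|\le p_{2t}(0,0)^{1/2}\|\varphi(\cdot/n)\|_2$. Hence $\nu$ has a density in $L^2$.

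By (16), the direction of a sample from $\nu$ has the same law as the direction of a sample from the density $\Phi(\Theta(z))/Z$. Write $z=r(x,1-x)$, so that $dz=r\,dr\,dx$. The density of $x$ is proportional to
$$\int_0^\infty\Phi\big(r^{8/3}\Theta(x,1-x)\big)\,r\,dr,$$
which is a constant multiple of $\Theta(x,1-x)^{-3/4}$. Since
$$\Theta(x,1-x)=2\big[x(1-x)(\sqrt x+\sqrt{1-x})\big]^{2/3},$$
this is the stated density. ∎

## References

[AO82] S. Alexander and R. Orbach. Density of states on fractals: "fractons". *J. Physique Lett.* 43 (1982).

[BB23] R. Basu and M. Bhatia. A Peano curve from mated geodesic trees in the directed landscape. arXiv:2304.03269.

[BBB23] M. Balázs, R. Basu and S. Bhattacharjee. Geodesic trees in last passage percolation and some related problems. arXiv:2308.07312.

[BBS20] M. Balázs, O. Busani and T. Seppäläinen. Non-existence of bi-infinite geodesics in the exponential corner growth model. *Forum Math. Sigma* 8 (2020). arXiv:1909.06883.

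[BGH22] E. Bates, S. Ganguly and A. Hammond. Hausdorff dimensions for shared endpoints of disjoint geodesics in the directed landscape. *Electron. J. Probab.* 27 (2022).

[BHS22] R. Basu, C. Hoffman and A. Sly. Nonexistence of bigeodesics in planar exponential last passage percolation. *Comm. Math. Phys.* 389 (2022).

[BM11] M. T. Barlow and R. Masson. Spectral dimension and random walks on the two dimensional uniform spanning tree. *Comm. Math. Phys.* 305 (2011).

[BSS14] R. Basu, V. Sidoravicius and A. Sly. Last passage percolation with a defect line and the solution of the slow bond problem. arXiv:1408.3464.

[DOV22] D. Dauvergne, J. Ortmann and B. Virág. The directed landscape. *Acta Math.* 229 (2022), 201–285.

[DR85] D. Dhar and R. Ramaswamy. Classical diffusion on Eden trees. *Phys. Rev. Lett.* 54 (1985), 1346–1349.

[DV21] D. Dauvergne and B. Virág. The scaling limit of the longest increasing subsequence. arXiv:2104.08210.

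[EJS23] E. Emrah, C. Janjigian and T. Seppäläinen. Optimal-order exit point bounds in exponential last-passage percolation via the coupling technique. arXiv:2105.09402.

[HR09] C. P. Haynes and A. P. Roberts. Generalisation of the fractal Einstein law relating conduction and diffusion on networks. arXiv:0903.3279.

[Kes86] H. Kesten. Subdiffusive behavior of random walk on a random cluster. *Ann. Inst. H. Poincaré Probab. Statist.* 22 (1986).

[KM08] T. Kumagai and J. Misumi. Heat kernel estimates for strongly recurrent random walk on random media. *J. Theoret. Probab.* 21 (2008).

[MD96] S. S. Manna and D. Dhar. Fractal dimension of backbone of Eden trees. *Phys. Rev. E* 54 (1996), R3063–R3066.

[NH93] H. Nakanishi and H. J. Herrmann. Diffusion and spectral dimension on Eden tree. *J. Phys. A* 26 (1993), 4513–4519.

[Rai00] E. M. Rains. A mean identity for longest increasing subsequence problems. arXiv:math/0004082.

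[Zha20] L. Zhang. Optimal exponent for coalescence of finite geodesics in exponential last passage percolation. arXiv:1912.07733.
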